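\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccd}{\widetilde{\psi}_{u,v}}

\begin{document}
\title{A short proof of Karu's formula for the complete $\bc\bd$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karu expressed each coefficient of the complete $\bc\bd$-index of a
Bruhat interval as a signed count of paths, in which the signs disappear
under a flip condition. We prove this formula by one induction that
removes the first edge of a path. The same induction gives Karu's
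refinement of the formula related to shelling. We include a
self-contained proof of his consequence that monomials with at most one
$\bd$ have non-negative coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $[u,v]$ be a Bruhat interval in a Coxeter group. Its complete
$\bc\bd$-index $\ccd$, introduced by Billera and Brenti \cite{BB},
records the ascents and descents of all paths from $u$ to $v$ in the
Bruhat graph. To study their conjecture that $\ccd$ has non-negative
coefficients, Karu \cite{Karu} attached a number $s_M(x)\in\{-1,0,1\}$ to
each $\bc\bd$-monomial $M$ and each path $x$ of the appropriate length.
His main theorem says that these numbers add up to the coefficient of
$M$. When his \emph{flip condition} holds, the coefficient is therefore
the size of an explicit set of paths $T_M(u,v)$. In this article we give
a simpler proof of that theorem.

The proof in \cite{Karu} reads $M$ from right to left. It passes through
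a sequence of polynomials in which a path is weighted partly by its
ascents and descents and partly by a sign, and it compares each of them
with a second polynomial built from the reverse reflection order. A
further version of this argument, with four auxiliary
$\bc\bd$-polynomials at each step, is sketched there for the paths whose
first reflection is at most $t$.

We need none of these intermediate polynomials, because the theorem holds
separately for each choice of the first edge. The ascent-descent
sequences of the paths with a given first edge add up to $f+Dg$, where
$f$ and $g$ are $\bc\bd$-polynomials, and their signs $s_M(x)$ add up to
the coefficient of $M$ in $f$. In this form the statement follows
directly by induction. If the paths that continue the edge by an ascent
give $p+Dq$, then
\[ f=\bc p+\bd q, \]
and the two terms match the two cases in the definition of $s_M$. Summing
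over all first edges gives the main theorem. Summing over those with
label at most $t$ gives its refinement.

Splitting paths by their first edge is not a new idea. Karu uses
essentially our computation \eqref{eq-w} in \cite[Section~5]{Karu}, but
only to show that an expression $f+Ag$ exists. What we add is that the
signs satisfy the same recursion, so that this computation proves the
coefficient formulas as well. Recursions with one $\bc$-term and one
$\bd$-term go back to Stanley's shelling argument \cite{Stanley}. They
also appear in Lee's sweeping of polytopes \cite{Lee} and in recent work
on $S$-partitionable posets \cite{CGS,GW}.

For monomials with at most one $\bd$, Karu deduces the flip condition
from Dyer's theorem on increasing products of reflections \cite{Dyer-C}.
We include a short proof of that theorem too. Thus, apart from basic
facts about roots, we quote only the existence of $\ccd$, which is needed
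to state the results. We prove no new cases of the non-negativity
conjecture; for the monomials $\bd\bc^i\bd\bc^j$ see Fan and He
\cite{FH}.

The next section fixes notation, and Section~3 contains the whole proof
of the main theorem. The last two sections derive the consequences for
non-negativity and shelling.

\section{The complete $\bc\bd$-index}

Let $(W,S)$ be a Coxeter system with length function $l$, positive roots
$\Phi^+$ and negative roots $\Phi^-$ (see \cite{Bjorner-Brenti}). Each
reflection $t$ corresponds to a positive root $\rho_t$. A
\emph{reflection order} \cite{Dyer-S} is a total order on $\Phi^+$, and
hence on the reflections, in which a root that is a positive linear
combination of two distinct positive roots lies between them. We fix such
an order $\cO$. Its reverse $\overline{\cO}$ has the same property.

The Bruhat graph has an edge $u\prec z$, with label $u^{-1}z$, whenever
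$u^{-1}z$ is a reflection and $l(u)<l(z)$. For $u<v$ in the Bruhat order,
let $B_n(u,v)$ be the finite set of paths
\[ x=(u=x_0\prec x_1\prec\cdots\prec x_n\prec x_{n+1}=v). \]
Write $t_i=x_i^{-1}x_{i+1}$ for the labels. Consecutive labels are
distinct, since $x_{i-1}\neq x_{i+1}$. The \emph{ascent-descent sequence}
of $x$ is the word $w(x)=\beta_1\cdots\beta_n$, where $\beta_i=A$ if
$t_{i-1}<t_i$ and $\beta_i=D$ otherwise. For a set of paths $X$ we put
\[ w(X)=\sum_{x\in X}w(x)\in\ZZ\langle A,D\rangle. \]

The elements $\bc=A+D$ and $\bd=AD+DA$, of degrees $1$ and $2$, freely
generate a subring of $\ZZ\langle A,D\rangle$, whose elements are the
$\bc\bd$-polynomials. We write $[M]f$ for the coefficient of a
$\bc\bd$-monomial $M$ in such a polynomial $f$. By \cite{BB}, every
$w(B_n(u,v))$ is a $\bc\bd$-polynomial; an elementary proof is given in
\cite{ER}. The \emph{complete $\bc\bd$-index} is
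\[ \ccd=\sum_{n\geq 0}w(B_n(u,v)). \]

A bar over a polynomial denotes the exchange of $A$ and $D$. It fixes
$\bc$ and $\bd$. Passing from $\cO$ to $\overline{\cO}$ replaces $w(X)$
by $\overline{w(X)}$, and so does not change $\ccd$. If $P=f+Dg$ with
$\bc\bd$-polynomials $f$ and $g$, then $P-\overline{P}=(D-A)g$. Hence $P$
determines $g$ and $f$. The same is true for expressions $f+Ag$.

\section{Coefficients as signed sums over paths}

We first recall the definitions from \cite{Karu}. A \emph{flip} $F$ is a
choice, for all $u<v$, of an involution $F_{u,v}$ on the paths from $u$
to $v$ such that $w(F(x))=\overline{w(x)}$. Flips exist because $\ccd$ is
fixed by the bar. We fix one.

Let $x\in B_n(u,v)$ have $w(x)=\beta_1\cdots\beta_n$. For
$1\leq m\leq n$, replace the tail $(x_m\prec\cdots\prec v)$ of $x$ by its
flip, and let $\alpha_m$ be the $m$-th letter in the ascent-descent
sequence of the resulting path. With $\chi$ equal to $1$ on true
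statements and $0$ on false ones, set
\[ s_{m,A}(x)=\chi(\beta_m=A),\qquad
   s_{m,D}(x)=\chi(\alpha_m=A)-\chi(\beta_m=A). \]
Given a $\bc\bd$-monomial $M$ of degree $n$, substitute $A$ for $\bc$ and
$DA$ for $\bd$ to get a word $\gamma_1\cdots\gamma_n$, and define
\[ s_M(x)=\prod_{m=1}^n s_{m,\gamma_m}(x),\qquad
   s_M(X)=\sum_{x\in X}s_M(x). \]
The same definitions with the same flip and the order $\overline{\cO}$
give $\overline{s}_M$. We call $F_{u,v}$ \emph{compatible for $M$} if
$s_M(x)=\overline{s}_M(F(x))$ for all $x\in B_n(u,v)$. The flip $F$ is
\emph{compatible with $\cO$} if this holds for all $u<v$ and all $M$.

\begin{theorem}[{\cite[Theorem~3.1]{Karu}}]\label{thm-main}
If $F$ is compatible with $\cO$, then for all $u<v$ and every
$\bc\bd$-monomial $M$ of degree $n$,
\[ [M]\,\ccd=\sum_{x\in B_n(u,v)}s_M(x). \]
\end{theorem}

For given $[u,v]$ and $M$ we use only the following part of the
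hypothesis:
\begin{equation}\tag{C}\label{eq-C}
\text{$F_{z,v}$ is compatible for $\bc N$ whenever $u<z<v$ and $M$ ends
with $\bd N$.}
\end{equation}
Here $N$ is a $\bc\bd$-monomial, possibly $1$. Since $F$ is an
involution, \eqref{eq-C} is unchanged when $\cO$ is reversed.

Call $X\subset B_n(u,v)$ \emph{full} if membership in $X$ depends only on
the first edge of a path. Theorem~\ref{thm-main} is the case $X=B_n(u,v)$
of the next statement: there $g=0$ and $f$ is the degree $n$ part of
$\ccd$.

\begin{theorem}\label{thm-full}
Let $X\subset B_n(u,v)$ be full. Then $w(X)=f+Dg$ for homogeneous
$\bc\bd$-polynomials $f,g$ of degrees $n,n-1$. For every
$\bc\bd$-monomial $M$ of degree $n$ satisfying \eqref{eq-C},
\[ s_M(X)=[M]f. \]
\end{theorem}

\begin{proof}
We use induction on $n$, for all intervals and for both orders
$\cO,\overline{\cO}$ at once. If $n=0$, then $M=1$ and
$w(X)=|X|=s_M(X)$.

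Let $n\geq 1$. Both claims are additive in $X$, so we may assume that $X$
consists of all paths in $B_n(u,v)$ with a given first edge $u\prec z$.
These are the paths $(u\prec y)$ with $y\in B_{n-1}(z,v)$. Let $Y$ be the
set of those $y$ whose first label is greater than $u^{-1}z$. It is full,
so $w(Y)=p+Dq$ by induction. Let $h$ be the $\bc\bd$-polynomial
$w(B_{n-1}(z,v))$. From $A-D=\bc-2D$ and $(A-D)D=\bd-D\bc$ we get
\begin{equation}\label{eq-w}
\begin{aligned}
w(X)&=A\,w(Y)+D\big(h-w(Y)\big)\\
    &=(A-D)(p+Dq)+Dh\\
    &=(\bc p+\bd q)+D(h-2p-\bc q).
\end{aligned}
\end{equation}
This proves the first claim, with $f=\bc p+\bd q$.

Suppose $M=\bc N$. Then \eqref{eq-C} holds for $[z,v]$ and $N$. By
definition $s_M(u\prec y)=\chi(y\in Y)\,s_N(y)$, so
\[ s_M(X)=s_N(Y)=[N]p=[M]f. \]

Suppose $M=\bd N$. Then \eqref{eq-C} holds for $[z,v]$ and $\bc N$. By
definition
\[ s_M(u\prec y)=\big(\chi(F(y)\in Y)-\chi(y\in Y)\big)\,s_{\bc N}(y). \]
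Sum over $y$, using $s_{\bc N}(y)=\overline{s}_{\bc N}(F(y))$ in the
first term. The result is
$s_M(X)=\overline{s}_{\bc N}(Y)-s_{\bc N}(Y)$. Since
$\overline{w(Y)}=p+Aq=(p+\bc q)-Dq$, the induction hypothesis for the two
orders gives
\[ s_M(X)=[\bc N](p+\bc q)-[\bc N]p=[N]q=[M]f. \qedhere \]
\end{proof}

\begin{example}
Take the interval $[2134,4321]$ in $S_4$ used in \cite{Karu}, with the
reflections $(12)<(13)<(14)<(23)<(24)<(34)$ numbered $1,\ldots,6$. The
ten paths in $B_2(u,v)$, written by their labels and grouped by first
edge, are as follows.
\[
\begin{array}{c|c|c|c|c}
X & w(X) & f & s_{\bc^2}(X) & s_{\bd}(X)\\ \hline
235,\ 251 & AA+AD=\bc^2-D\bc & \bc^2 & 1 & 0\\
346,\ 354 & AA+AD=\bc^2-D\bc & \bc^2 & 1 & 0\\
436,\ 462 & DA+AD=\bd & \bd & 0 & 1\\
514,\ 521 & DA+DD=D\bc & 0 & 0 & 0\\
625,\ 652 & DA+DD=D\bc & 0 & 0 & 0
\end{array}
\]
In the total the terms $D\bc$ cancel, leaving $2\bc^2+\bd$.
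\end{example}

\section{Non-negativity of the coefficients}

Let $M$ and $\gamma_1\cdots\gamma_n$ be as in the previous section.

\begin{definition}[\cite{Karu}]
The set $T_M(u,v)$ consists of the paths $x\in B_n(u,v)$ for which every
factor $s_{m,\gamma_m}(x)$ equals $1$. The \emph{flip condition} for
$[u,v]$ and $M$ requires that, for each $x\in B_n(u,v)$, any factor equal
to $-1$ is followed by some later factor equal to $0$.
\end{definition}

Under the flip condition $s_M$ is the indicator function of $T_M(u,v)$.
Theorem~\ref{thm-full} therefore gives the following form of
\cite[Corollary~4.3]{Karu}.

\begin{corollary}\label{cor-flip}
Assume \eqref{eq-C}, as is the case when $F$ is compatible with $\cO$. If
$[u,v]$ and $M$ satisfy the flip condition, then
$[M]\,\ccd=|T_M(u,v)|$. \qed
\end{corollary}

This also covers the flips that are constructed in \cite{Karu} one
interval at a time. Let $\overline{T}_M(u,v)$ be the set defined by
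$\overline{\cO}$. The two sets, the flip condition and \eqref{eq-C}
involve only the flips $F_{z,v}$ with $z>u$. If the hypotheses of the
corollary hold for both orders, then the two sets have equal size. Any
flip $F_{u,v}$ taking one onto the other, such as Karu's lexicographic
one, is then compatible for $M$.

To treat monomials with one $\bd$ we need the following theorem of Dyer,
which was conjectured by Cellini. The proof is included for completeness,
with no claim of novelty. The function $\delta_t$ in it is a variant of
the twisted length functions of \cite{Dyer-S}.

\begin{lemma}[\cite{Dyer-C}]\label{lem-dyer}
If $t_1<\cdots<t_k$ are reflections and $k\geq 1$, then $t_1\cdots t_k$
is not the identity $e$.
\end{lemma}

\begin{proof}
For a reflection $t$ and $\rho\in\Phi^+$, let $\eps_t(\rho)$ be $1$, $0$
or $-1$ according as $\rho$ precedes, equals or follows $\rho_t$. Put
$\eps_t(-\rho)=-\eps_t(\rho)$. We claim that
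\begin{equation}\label{eq-eps}
\eps_t(t\rho)=\eps_t(\rho).
\end{equation}
We may assume that $\rho\in\Phi^+$, that $\rho\neq\rho_t$, and that
$t\rho=\rho-a\rho_t$ with $a\neq 0$. If $t\rho\in\Phi^+$, then one of
$\rho,t\rho$ is a positive combination of the other and $\rho_t$, so the
two lie on the same side of $\rho_t$. If $t\rho\in\Phi^-$, then $\rho_t$
is a positive combination of $\rho$ and $-t\rho$, so these lie on
opposite sides of $\rho_t$. This proves \eqref{eq-eps}.

For $z\in W$, let $\delta_t(z)$ be the sum of $\eps_t(\rho)$ over the
$l(z)$ roots $\rho\in\Phi^+$ with $z\rho\in\Phi^-$. By \eqref{eq-eps},
$\delta_t(zt)$ is the same sum with $t\Phi^+$ in place of $\Phi^+$. The
set $t\Phi^+$ is obtained from $\Phi^+$ by negating the roots in the
finite set $I=\Phi^+\cap t\Phi^-$. Hence
\[ \delta_t(z)-\delta_t(zt)
 =\sum_{\rho\in I,\ z\rho\in\Phi^-}\eps_t(\rho)
  -\sum_{\rho\in I,\ z\rho\in\Phi^+}\eps_t(-\rho)
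 =\sum_{\rho\in I}\eps_t(\rho). \]
The right side is independent of $z$, while the left side changes sign
when $z$ is replaced by $zt$. Thus $\delta_t(zt)=\delta_t(z)$.

Each term of $\delta_t(z)$ weakly increases with $t$. Let
$z_i=t_1\cdots t_i$. The case $k=1$ is clear, and for $k\geq 2$ we have
\[ 0=\delta_{t_1}(e)=\delta_{t_1}(z_1)<\delta_{t_2}(z_1)
   =\delta_{t_2}(z_2)\leq\cdots\leq\delta_{t_k}(z_k). \]
The first inequality is strict because the term of $\rho_{t_1}$ rises
from $0$ to $1$. Since $\delta_{t_k}(e)=0$, it follows that $z_k\neq e$.
\end{proof}

\begin{corollary}[\cite{Karu}]
If $M$ contains at most one $\bd$, then $[M]\,\ccd=|T_M(u,v)|\geq 0$ for
all $u<v$ and every flip $F$.
\end{corollary}

\begin{proof}
Condition \eqref{eq-C} concerns only powers of $\bc$. It holds for every
flip, because a flip exchanges ascending and descending paths.

Suppose that $s_{m,\gamma_m}(x)=-1$ and no later factor vanishes. Then
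$\gamma_m=D$ and all later letters $\gamma_i$ are $A$. So the tail of $x$
from $x_m$ has labels $t_m<\cdots<t_n$, and its flip has labels
$r_m>\cdots>r_n$. The value $-1$ means that $r_m<t_{m-1}<t_m$. Both
sequences of labels have product $x_m^{-1}v$, so
$r_n\cdots r_m\,t_m\cdots t_n=e$, contradicting Lemma~\ref{lem-dyer}.
Hence the flip condition holds and Corollary~\ref{cor-flip} applies.
\end{proof}

\section{Shelling by the first reflection}

For a set of paths, the subscript $\leq t$ selects those whose first
label is at most $t$ in the order $\cO$. For paths of maximal length,
$B_n(u,v)_{\leq t}$ is an initial segment of Dyer's lexicographic
shelling \cite{Dyer-S}. For every $n$ it is a full set, so Karu's
refinement needs no further induction.

\begin{theorem}[{\cite[Theorem~5.1]{Karu}}]
We have $w(B_n(u,v)_{\leq t})=f_n+Ag_{n-1}$, where $f_n,g_{n-1}$ are
homogeneous $\bc\bd$-polynomials of degrees $n,n-1$. If $F$ is compatible
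with $\cO$, and the flip condition holds for $[u,v]$ and a monomial $M$
of degree $n$, then
\[ |T_M(u,v)_{\leq t}|=[M](f_n+\bc g_{n-1}),\qquad
   |\overline{T}_M(u,v)_{\leq t}|=[M]f_n. \]
\end{theorem}

\begin{proof}
Let $X=B_n(u,v)_{\leq t}$. Theorem~\ref{thm-full} for $\overline{\cO}$
gives $\overline{w(X)}=f_n+Dg_{n-1}$. Hence
\[ w(X)=f_n+Ag_{n-1}=(f_n+\bc g_{n-1})-Dg_{n-1}. \]
For compatible $F$, the same theorem applied to the two orders gives
$s_M(X)=[M](f_n+\bc g_{n-1})$ and $\overline{s}_M(X)=[M]f_n$.

By the flip condition, $s_M$ is the indicator function of $T_M(u,v)$. By
compatibility, $\overline{s}_M$ is then the indicator function of
$F(T_M(u,v))$, so this set contains $\overline{T}_M(u,v)$. Conversely, a
path in $F(T_M(u,v))$ has ascent-descent sequence
$\gamma_1\cdots\gamma_n$ with respect to $\overline{\cO}$. None of its
factors for that order can be $-1$, and their product is $1$, so it lies
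in $\overline{T}_M(u,v)$. Thus the two signed sums are the two
cardinalities in the statement.
\end{proof}

In particular, for $M=\bc N$ and under the same hypotheses,
\[ |T_M(u,v)_{\leq t}|-|\overline{T}_M(u,v)_{\leq t}|=[N]g_{n-1}. \]
Karu's \emph{strong flip condition} asks that the lexicographic bijection
from $T_M(u,v)$ to $\overline{T}_M(u,v)$ never decrease the first label.
This bijection lists both sets by increasing first label and matches them
in order. The condition therefore holds exactly when the difference above
is non-negative for all $t$, that is, when $[N]g_{n-1}\geq 0$ for all
$t$.

\end{document}
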